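\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\cq}{\chi_q}
\newcommand{\cstar}{\chi_{C^*}}
\newcommand{\thbar}{\bar\vartheta}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\title{The quantum Hedetniemi conjecture fails\\ for every number of colors from three on}
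\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zeiss disproved the quantum Hedetniemi conjecture with products that need at
most $1538$ and $1184$ colors, and asked for the least possible number of
colors. We show that for every integer $c\ge3$ there are finite graphs $G,H$
with
\[
 \cq(G\times H)=c<\min\{\cq(G),\cq(H)\}.
\]
No such graphs exist for $c\le2$, so the range is optimal. The case $c=3$ has
no classical counterpart. The lower bounds hold for colorings in arbitrary
nonzero unital $C^*$-algebras. We also study the size of the gap. For the
quantum and commuting-operator chromatic numbers it can be linear in $c$. For
the $C^*$-chromatic number it is at most $2$, because this parameter exceeds
the rounded-up theta number of the complement by at most $2$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

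Graphs are simple, and finite except for the graphs $X_d(T)$ of
Section~\ref{sec:base}. Let $[n]=\{0,\ldots,n-1\}$. Two vertices $(x,y)$ and
$(x',y')$ of the categorical product $G\times H$ are adjacent when $x\sim x'$
and $y\sim y'$.

Hedetniemi conjectured that $\chi(G\times H)\le c$ implies
$\min\{\chi(G),\chi(H)\}\le c$. This is true for $c\le3$ by El-Zahar and
Sauer~\cite{EZS}. Shitov~\cite{Shitov} refuted it for large $c$, and
Tardif~\cite{Tardif} for all $c\ge4$. Godsil, Roberson, \v S\'amal and
Severini~\cite{GRSS} conjectured the quantum version
\begin{equation}\label{eq:conj}
 \cq(G\times H)\le c\quad\Longrightarrow\quad\min\{\cq(G),\cq(H)\}\le c .
\end{equation}
Zeiss~\cite{Zeiss} adapted a construction of Zhu~\cite{Zhu} to refute
\eqref{eq:conj} for $c=1538$ and $c=1184$; to our knowledge no smaller value
was known. He observed that \eqref{eq:conj} holds for $c\le2$, and asked
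whether it holds for $c=3$ and where it first fails. We decide
\eqref{eq:conj} for every $c$.

\paragraph{Quantum colorings.}
A \emph{$k$-coloring} of a graph $X$ in a nonzero unital $C^*$-algebra
consists of projections $P_{v,a}$, for $v\in V(X)$ and $a\in[k]$, with
\[
 \sum_aP_{v,a}=I,\qquad P_{u,a}P_{v,a}=0\quad(u\sim v).
\]
The least possible $k$ is $\cq(X)$ if the algebra must be a matrix algebra,
$\chi_{qc}(X)$ if it must have a tracial state, and $\cstar(X)$ if it is
arbitrary \cite{CMNSW,HMPS,OP}. Let $\thbar(X)$ be the Lov\'asz theta number
of the complement of $X$. We use the following facts, from \cite{OP} and
\cite[Theorem~4.6]{GRSS}:
\begin{equation}\label{eq:theta}
 \thbar\le\cstar\le\chi_{qc}\le\cq\le\chi,\qquad
 \thbar(G\times H)=\min\{\thbar(G),\thbar(H)\}.
\end{equation}

\paragraph{Main results.}
\begin{theorem}\label{thm:main}
For every integer $c\ge3$ there are finite graphs $G,H$ with
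\[
 \cq(G\times H)=c<\min\{\cstar(G),\cstar(H)\}.
\]
Consequently \eqref{eq:conj} holds if and only if $c\le2$. The same is true
with $\cq$ replaced by any parameter between $\cstar$ and $\cq$.
\end{theorem}

Unlike in \cite{Zeiss}, the product is colored by projections that do not
commute. For $c=3$ this is unavoidable by \cite{EZS}. For $c\ge4$ the graphs
are explicit. For $c=3$ they come from a compactness argument, and we give no
bound on their order.

In the examples of \cite{Zeiss} the smaller factor is shown to need one color
more than the product. Classically the gap can be linear in $c$, by He and
Wigderson~\cite{HW}. By Raanes~\cite{Raanes}, with a correction reported in
\cite{Zeiss2}, both factors of a $5$-colorable product can even have
arbitrarily large chromatic number. The quantum models differ from each other
on this point.

\begin{theorem}\label{thm:gap}
\begin{enumerate}[(a)]
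\item There is $\varepsilon>0$ such that for every sufficiently large $c$
there are graphs $G,H$ with $\chi(G\times H)\le c$ and
$\min\{\chi_{qc}(G),\chi_{qc}(H)\}\ge(1+\varepsilon)c$.
\item Every graph $X$ satisfies $\cstar(X)\le\lceil\thbar(X)\rceil+2$.
Consequently, for all graphs $G,H$,
\[
 \min\{\cstar(G),\cstar(H)\}\le\cstar(G\times H)+2 .
\]
\end{enumerate}
\end{theorem}

Thus lower bounds valid in all $C^*$-algebras cannot give a gap larger than
$2$, and the analogue of Raanes's theorem for $\cstar$ is false. We do not
decide its analogue for $\cq$.

\paragraph{Overview of the proof.}
\emph{Four or more colors.} The graph $H$ encodes an unsatisfiable system of
constraints on lines in $\R^m$. Some constraints treat two almost orthogonal
lines as if they were orthogonal. In $G\times H$ such a constraint can be
repaired in $|V(G)|$ mutually orthogonal ways, one for each vertex of $G$.
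This is the $N$-box paradox of Aharonov and Vaidman~\cite{AV}. Each repair is
absorbed by maps that depend on the distance from that vertex, as in
\cite{Shitov,Zhu,Tardif}.

\emph{Three colors.} Both factors lie in Cayley graphs of products of unitary
groups, each defined by seven points on the unit circle. A $3$-coloring of
such a graph deforms into a family of representations that is polynomial in
a parameter. Counting zeros bounds the number of coordinates on which this
family depends, much as winding numbers do in \cite{KOWZ}. Gleason's theorem
then identifies the family, and a Hoffman-type inequality gives a
contradiction. The two sets of points violate this inequality in opposite
ways, which cancel in the product.

\paragraph{Outline.}
Section~\ref{sec:anchors} collects facts on precolored cliques.
Section~\ref{sec:second} treats $c\ge4$, and Sections~\ref{sec:base}
and~\ref{sec:lower} treat $c=3$. Section~\ref{sec:gap} concerns the gap.
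Section~\ref{sec:proofs} assembles the theorems, and
Section~\ref{sec:end} lists open questions.

\section{Anchors and lists}\label{sec:anchors}

We use the operators introduced in \cite[Section~4]{Zeiss}. Let $X$ contain a
clique of \emph{anchors} $e_b$, $b\in[c]$. A \emph{list} of a vertex $v$ is a
set $L(v)\subseteq[c]$ such that $v\sim e_b$ for all $b\notin L(v)$. Given a
$k$-coloring with $k\ge c$, put
\[
 Q_{b,a}=P_{e_b,a},\qquad B_a=I-\sum_{b\in[c]}Q_{b,a},\qquad
 D_{v,b}=\sum_aQ_{b,a}P_{v,a}Q_{b,a}.
\]
Then $0\le D_{v,b}\le I$. The $B_a$ are projections with sum $(k-c)I$, so
they vanish if $k=c$. Since $P_{v,a}Q_{b,a}=0$ for $b\notin L(v)$, we have
$P_{v,a}=P_{v,a}(B_a+\sum_{b\in L(v)}Q_{b,a})$. Inserting this and its
adjoint in $P_{u,a}P_{v,a}=0$ gives
\begin{equation}\label{eq:edge}
 P_{u,a}(Q_{b,a}+B_a)P_{v,a}=0\qquad
 \text{if }u\sim v\text{ and }L(u)\cap L(v)=\{b\}.
\end{equation}

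Now let $k=c$, and let the algebra act on a Hilbert space. A vector $\xi$
\emph{says $v\ne b$} if $P_{v,a}Q_{b,a}\xi=0$ for all $a$. It \emph{says
$v=b$} if $P_{v,a}\xi=Q_{b,a}\xi$ for all $a$. Only the zero vector says both.
The next lemma is a form of the soundness of singleton arc consistency for
operator assignments; compare~\cite{BZ}.

\begin{lemma}\label{lem:rules}
\begin{enumerate}[(a)]
\item If $\xi$ says $v\ne b'$ for all $b'\in L(v)\setminus\{b\}$, then it
says $v=b$.
\item If $\xi$ says $v=b$ and $u\sim v$, then it says $u\ne b$.
\item Let $u\sim v$ and $L(u)\cap L(v)=\{b\}$. If no nonzero vector says
$u\ne b$, then every vector says $v\ne b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $P_{v,a}\xi=P_{v,a}Q_{b,a}\xi$. Hence
$\sum_a\|P_{v,a}Q_{b,a}\xi\|^2=\|\xi\|^2=\sum_a\|Q_{b,a}\xi\|^2$, which forces
$P_{v,a}Q_{b,a}\xi=Q_{b,a}\xi$ for every $a$.
(b) $P_{u,a}Q_{b,a}\xi=P_{u,a}P_{v,a}\xi=0$.
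(c) By \eqref{eq:edge},
$P_{u,a}Q_{b,a}D_{v,b}=P_{u,a}Q_{b,a}P_{v,a}Q_{b,a}=0$. So every vector in the
range of $D_{v,b}$ says $u\ne b$, and $D_{v,b}=0$. As
$D_{v,b}=\sum_a(P_{v,a}Q_{b,a})^*(P_{v,a}Q_{b,a})$, the claim follows.
\end{proof}

\section{The second factor for four or more colors}\label{sec:second}

\begin{proposition}\label{prop:four}
Let $c\ge4$, and let $G$ have no odd cycle of length at most $9$. Then there
is a graph $H\supseteq K_c$ with $\cq(G\times H)\le c<\cstar(H)$.
\end{proposition}

Let $n=|V(G)|$ and $m=n+2$. Choose an integer $N$ with
$\delta=\sin(\pi/2N)\le1/(2n)$. Every vertex $y$ of $H$ assigns to each
$x\in V(G)$ projections $y(x)_a$, $a\in[c]$, on $\R^m$ with sum $I$. Distinct
vertices $y,y'$ are adjacent if $y(x)_ay'(x')_a=0$ for all $a$ and all
$x\sim x'$. Hence $P_{(x,y),a}=y(x)_a$ is a $c$-coloring of $G\times H$ in
$M_m(\C)$. It remains to choose the vertices. The colors named in the
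definition of a vertex form its list.

We identify subspaces with their projections. For each coordinate line
$\ell_0$ of $\R^m$ choose a plane $\Pi\supset\ell_0$, and let $\ell_j$,
$0\le j\le N$, be $\ell_0$ rotated in $\Pi$ by $j\pi/2N$. Let $\cP$ consist of
all coordinate subspaces, all these $\Pi$, $\ell_j$ and $\Pi-\ell_j$, and
their orthogonal complements. The following vertices do not depend on $x$:
\begin{itemize}
\item the anchors $e_b$, $b\in[c]$, with $I$ in color $b$;
\item for $E\in\cP$ and distinct $b,b'\in[4]$, the vertex
$[E;b,b']=[I-E;b',b]$, with $E$ in color $b$ and $I-E$ in color $b'$;
\item for $E_0,E_1,E_2\in\cP$ with sum $I$, a vertex with $E_b$ in color $b$.
\end{itemize}

Call an ordered pair of lines in $\cP$ \emph{soft} if they are spanned by
unit vectors $\psi,\nu$ with $\ang{\psi,\nu}=\delta$. For each soft pair we
add nine vertices. There are orthonormal vectors $w_i\in\R^m$, $i\in V(G)$,
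with $\ang{w_i,\psi}=\ang{w_i,\nu}=\sqrt\delta$. Indeed, the required Gram
matrix has order $m$, and it is positive semidefinite because
$1-n\delta\ge(n-1)\delta$.

The first new vertex $y$ assigns to $x$ the line through $w_x$ in color $0$,
the line through $\nu-\sqrt\delta\,w_x$ in color $1$, and the remaining
subspace in color $2$. The second of these subspaces is orthogonal to $\psi$,
and the third to $\nu$. Therefore
\begin{equation}\label{eq:soft}
 y\sim[\R\psi;1,3]\qquad\text{and}\qquad y\sim[\R\nu;2,3].
\end{equation}
The other eight vertices are given by the rows of the following table. At
$x$, a row gives each $w_i$ the color in column $\dist(i,x)$, and it gives the
orthogonal complement of the $w_i$ the color in the last column.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
distance&$0$&$1$&$2$&$3$&$4$&$\ge5$\\
\midrule
$g_0$&$3$&$3$&$0$&$0$&$0$&$0$\\
$g_b$\quad$(b=1,2)$&$b$&$b$&$b$&$3$&$3$&$3$\\
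$h_b$\quad$(b=1,2)$&$b$&$b$&$b$&$b$&$3-b$&$3-b$\\
$z_b$\quad$(b=1,2,3)$&$0$&$3$&$0$&$3$&$0$&$b$\\
\bottomrule
\end{tabular}
\end{center}
By the hypothesis on $G$, the distances of adjacent vertices from $i$ lie in
neighboring columns or both in the last one. It follows that
$g_0\sim g_{3-b}\sim h_b\sim z_b$ for $b=1,2$, and that $z_1,z_2,z_3$ form a
triangle. Also $y\sim g_0$, because $g_0(x')$ gives $w_x$ the color $3$ when
$x\sim x'$.

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Suppose that $H$ has a $c$-coloring on a nonzero Hilbert space. We apply
Lemma~\ref{lem:rules} repeatedly.

\emph{Every vector says $y\ne0$.} Let $\xi$ say $g_0\ne0$. Then it says
$g_0=3$, and for $b=1,2$ it says $g_b=b$, $h_b=b$ and $z_b\ne b$. So
$P_{z,a}\xi=P_{z,a}(Q_{0,a}+Q_{3,a})\xi$ for $z\in\{z_1,z_2,z_3\}$. Since
these vertices form a triangle,
\[
 3\|\xi\|^2=\sum_{z,a}\|P_{z,a}\xi\|^2
 \le\sum_a\|(Q_{0,a}+Q_{3,a})\xi\|^2=2\|\xi\|^2 .
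\]
Thus $\xi=0$, and Lemma~\ref{lem:rules}(c) applies to $g_0\sim y$.

\emph{Rules for subspaces.} For $b''\ne b$ we have $[E;b,b']\sim[E;b'',b]$. So
a vector that says $[E;b,b']=b$ also says $[E;b'',b]=b''$. By iteration it
says $[E;b,b']=b$ for all pairs $(b,b')$. We then say that it \emph{affirms}
$E$ and \emph{denies} $I-E$. No nonzero vector affirms and denies the same
subspace. Moreover:
\begin{enumerate}[(i)]
\item If $EF=0$, a vector that affirms $E$ denies $F$. Use the edge
$[E;0,1]\sim[F;0,2]$.
\item The same holds if $(E,F)$ is soft. Use \eqref{eq:soft} and $y\ne0$.
\item If $E_0+E_1+E_2=I$, a vector that denies $E_0$ and $E_1$ affirms $E_2$.
Indeed, the vertex of this triple is adjacent to each $[I-E_b;b,3]$.
\item If no nonzero vector affirms $E$, then every vector denies $E$. Use
Lemma~\ref{lem:rules}(c) for $u=[E;2,0]$ and $v=[E;0,1]$.
\end{enumerate}

\emph{Contradiction.} A vector that affirms $\ell_j$ denies $I-\Pi$ by (i) and
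$\Pi-\ell_{j+1}$ by (ii). So it affirms $\ell_{j+1}$ by (iii). A vector that
affirms $\ell_0$ therefore affirms $\ell_N$, which it denies by (i). By (iv),
every vector denies every coordinate line. By (iii) and induction, every
vector denies every nonzero coordinate subspace. In particular it denies both
$\ell_0$ and $I-\ell_0$, which is impossible.
\end{proof}

\section{The base graphs for three colors}\label{sec:base}

Let $\omega=e^{2\pi\ii/3}$ and $\Omega=\{1,\omega,\omega^2\}$. A \emph{letter}
is a real symmetric matrix $s=2P-I$, where $P$ is a projection. For $|t|=1$
put $t^s=tP+\bar t(I-P)$. Call a set
$T=\{1,e^{\pm\ii\alpha_1},e^{\pm\ii\alpha_2},e^{\pm\ii\alpha_3}\}$
\emph{admissible} if the $\alpha_j\in(0,\pi)\setminus\{\pi/2\}$ have distinct
sines. Its seven elements then have distinct squares. Call $T$
\emph{lopsided} if, for any two numbers of opposite sign in
$\{\re t\cdot\re t':t,t'\in T\}$, one absolute value is more than twice the
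other.

Let $X_d(T)$ be the Cayley graph of the group $U(d)^T$ with respect to the
elements $g_s=(t^s)_{t\in T}$, where $s$ runs over the $d\times d$ letters.
Thus $U\sim Ug_s$.

Put $\varphi=\arccos(2/5)$, $\theta_1=\pi/3-\varphi/2$,
$\theta_2=\arccos(1/\sqrt{10})$ and $\theta_3=\theta_1+\pi/3$. Define
\[
 T_1=\{1,e^{\pm\ii\theta_1},e^{\pm\ii\theta_2},e^{\pm\ii\theta_3}\},\qquad
 T_2=\{1,e^{\pm\ii\theta_1},-e^{\pm\ii\theta_2},e^{\pm\ii\theta_3}\}.
\]
The cosines of $\theta_1,\theta_2,\theta_3$ are $0.8926\ldots$,
$0.3162\ldots$ and $0.0560\ldots$. Both sets are admissible. The set $T_1$ is
lopsided because all its real parts are positive. For $T_2$ the products of
two real parts lie in
\[
 [0.79,1]\cup[-0.32,-0.28]\cup[0.049,0.1]\cup[-0.018,-0.017]\cup(0,0.004),
\]
so $T_2$ is lopsided as well.

\begin{proposition}\label{prop:product}
For all $d,d'$, the graph $X_d(T_1)\times X_{d'}(T_2)$ has a $3$-coloring in
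$M_{6dd'}(\C)$.
\end{proposition}
\begin{proof}
For $z\in\Omega$ let
\[
 V_z=-\frac15\begin{pmatrix}4&-3\\3&4\end{pmatrix}
 \begin{pmatrix}z&0\\0&\bar z\end{pmatrix}\in SU(2).
\]
Then $\sum_zV_z=0$ and $\tr V_z=-\frac85\re z$. So $zV_z$ has eigenvalues
$e^{\pm2\ii\theta_2}$ for $z=1$, eigenvalues
$e^{2\ii\theta_1},e^{-2\ii\theta_3}$ for $z=\omega$, and the conjugates of
the latter for $z=\omega^2$. Let $t_z$ be the unitary square root of $zV_z$
with eigenvalues in $T_1$, and put $r_z=-zt_z^{-1}$. Its eigenvalues are
$-e^{\mp\ii\theta_2}$ for $z=1$, and $e^{-\ii\theta_3},e^{\ii\theta_1}$ or
their conjugates otherwise, so they lie in $T_2$. Since $t_zr_z=-zI$ and
$t_zr_z^{-1}=-V_z$,
\begin{equation}\label{eq:four-sums}
 \sum_{z\in\Omega}t_z^{\sigma}r_z^{\sigma'}=0\qquad(\sigma,\sigma'\in\{\pm1\}).
\end{equation}
Let $E_{z,t}$ be the eigenprojections of $t_z$. To a vertex $(U,W)$ of the
product assign the three unitaries
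$A_z=\sum_tU_t\otimes W_{-z/t}\otimes E_{z,t}$. Let $A'_z$ belong to the
neighbor $(Ug_s,Wg_{s'})$, and let $P_\pm,P'_\pm$ be the eigenprojections of
$s,s'$. Then
\[
 A_z^*A_z'=\sum_{\sigma,\sigma'}P_\sigma\otimes P'_{\sigma'}\otimes
 t_z^\sigma r_z^{\sigma'},
\]
so $\sum_zA_z^*A'_z=0$ by \eqref{eq:four-sums}. We finish with the Fourier
construction of \cite{CMNSW}. For $a\in[3]$ the block column
$3^{-1/2}(z^aA_z)_{z\in\Omega}$ is an isometry $\C^{2dd'}\to\C^{6dd'}$. The
three ranges form an orthogonal decomposition, and adjacent vertices give
orthogonal ranges for the same $a$.
\end{proof}

\section{The lower bound for three colors}\label{sec:lower}

\begin{proposition}\label{prop:three}
If $T$ is admissible and lopsided, then for some $d$ the graph $X_d(T)$ has
no $3$-coloring in a nonzero unital $C^*$-algebra.
\end{proposition}

A \emph{word} is a sequence $\mu=(s_1,\ldots,s_h)$ of letters of the same
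size. Put $\mu(t)=t^{s_1}\cdots t^{s_h}$, and call $\mu$ \emph{closed} if
$\mu(t)=I$ for all $t\in T$. If $h$ is even, then $\mu(t)=\mu[t^2]$ for a
matrix $\mu[\tau]$ of Laurent polynomials. Direct sums and tensor products
with an identity matrix are formed letter by letter.

\begin{lemma}\label{lem:words}
There is a closed $2\times2$ word of odd length. For every $\tau_0$ of modulus
one outside $\{t^2:t\in T\}$ there is a closed $2\times2$ word $\mu$ of even
length with $\mu[\tau_0]_{21}\ne0$.
\end{lemma}
\begin{proof}
Write $\tau_0=e^{2\ii\alpha_0}$ with $\alpha_0\in(0,\pi)$. Then
$\alpha_0,\ldots,\alpha_3$ have distinct sines. Use only the letters
$s(\beta)=\bigl(\begin{smallmatrix}\cos\beta&\sin\beta\\
\sin\beta&-\cos\beta\end{smallmatrix}\bigr)$. The values
$(\mu(e^{\ii\alpha_j}))_{j=0}^3$ of words of even length form an arcwise
connected subgroup of $SU(2)^4$. By Yamabe's theorem~\cite{Yamabe} it is a Lie
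subgroup. Let $S=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$.
Differentiating the word $(s(\beta+h),-s(\beta))$ at $h=0$ shows that the Lie
algebra contains
$(\ii\sin\alpha_j\cos\alpha_j\,s'(\beta)+\sin^2\alpha_j\,S)_j$. Replacing
$\beta$ by $\beta+\pi$, we see that it contains $K=(\sin^2\alpha_j\,S)_j$ and
$(\ii\sin\alpha_j\cos\alpha_j\,s(\beta))_j$ for every $\beta$. On the $j$th
component of the latter element, $(\operatorname{ad}K)^2$ acts by
$-4\sin^4\alpha_j$. These scalars are distinct, so the components can be
separated. Hence the Lie algebra contains $\mathfrak{su}(2)$ in each of the
components $1,2,3$, and then $S$ in component $0$.

The group therefore contains $\exp(\R S)\times SU(2)^3$. Since
$\mu(\bar t)=\overline{\mu(t)}$ and $\mu(1)=I$, this gives the second claim.
For the first, follow any letter by a word of even length that inverts it at
$e^{\ii\alpha_1},e^{\ii\alpha_2},e^{\ii\alpha_3}$.
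\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Fix a closed $2\times2$ word $\lambda$ of odd length $\ell$, and let
$d=8\ell$. Suppose that $(P_{U,a})$ is a $3$-coloring of $X_d(T)$ on a Hilbert
space $\cH_0\ne0$.

\medskip\emph{Step 1: a polynomial deformation.}
On $\cH=\ell^2(U(d)^T;\cH_0)$ let $R$ be the right regular representation and
$Q_a=\bigoplus_UP_{U,a}$. Then $Q_aR(g_s)Q_a=0$. With indices modulo $3$, put
\[
 \pi(s)=z\sum_aQ_{a+1}R(g_s)Q_a+z^{-1}\sum_aQ_{a-1}R(g_s)Q_a .
\]
We call Laurent polynomials in $z$ with coefficients in $B(\cH)$ simply
\emph{polynomials}, and let them act on $\cK=L^2(S^1;\cH)$. Put $w=z^2$. At
$z=\omega^j$ we have $\pi(s)=Z^jR(g_s)Z^{-j}$, where $Z=\sum_a\omega^aQ_a$.

The product $w\,\pi(s_1)\pi(s_2)$ involves only $w^0,w^1,w^2$, so it is
determined by its values on $\Omega$. Hence $g_{s_1}g_{s_2}=g_{s_3}g_{s_4}$
implies $\pi(s_1)\pi(s_2)=\pi(s_3)\pi(s_4)$. In the same way $\pi(s)$ is
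unitary, with inverse $\pi(-s)=\pi(s)^*$. In particular $\zeta=\pi(I)$
commutes with all $\pi(s)$. For a real projection $P$ put
$x_P=\pi(2P-I)\zeta$. If $PP'=0$, then $g_{2P-I}g_{2P'-I}=g_{2P+2P'-I}g_{-I}$,
and therefore $x_Px_{P'}=x_{P+P'}$. It follows that $x_P$ and $x_{P'}$ commute
whenever $P$ and $P'$ do.

Let $\mu=(s_1,\ldots,s_{2h})$ be a word on a subspace $W$ of $\R^d$, and let
$P_j\le W$ be the $+1$ eigenprojection of $s_j$. Put
\begin{equation}\label{eq:word}
 \ang\mu=x_W^{-h}x_{P_1}\cdots x_{P_{2h}}
 =\prod_{j=1}^{2h}\pi\bigl(s_j\oplus(-1)^jI\bigr).
\end{equation}
This is a Laurent polynomial in $w$ with exponents in $[-h,h]$. If $\mu$ is
closed, then $\ang\mu-I$ is divisible by $w^3-1$. For words of equal length on
orthogonal subspaces, $\ang\mu$ and $\ang{\mu'}$ commute and have product
$\ang{\mu\oplus\mu'}$.

A \emph{copy} $v$ is the doubled word $\lambda\lambda$, moved to a plane in
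$\R^d$ by an isometry. Put $N_v=\ang v-I$. For copies $v_1,\ldots,v_k$ on
pairwise orthogonal planes, $N_{v_1}\cdots N_{v_k}$ has exponents of $w$ in
$[-\ell,\ell]$, by expansion and \eqref{eq:word}. It is divisible by
$(w^3-1)^k$, so it vanishes if $3k>2\ell$. Choose such copies with
$D_0=N_{v_1}\cdots N_{v_k}\ne0$ and $k$ maximal. Then $k<\ell$.

Let $\Theta$ be the product of the $\pi(s)$ along a direct sum of $d/2$
isometric images of $\lambda$. It is odd in $z$ and equals $I$ on $\Omega$,
and $\Theta^2$ is a product of operators $\ang v$. If $k=0$, then $\Theta$
would be a continuous path of involutions from $I$ at $z=1$ to $-I$ at
$z=-1$. So $k\ge1$.

\medskip\emph{Step 2: matrix units.}
Write $\R^d$ as the orthogonal sum of $k$ \emph{blocks} $\R^2\otimes\R^4$ and
a remainder $W_0$, so that $v_i$ is $\lambda\lambda$ on $\R^2\otimes(1,0,0,0)$
in block $i$. For a projection $P$ on $\R^4$ define, in block $i$,
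\[
 N_i(P)=\ang{\lambda\lambda\otimes I_P}-I,\qquad x_i(P)=x_{I\otimes P},
\]
where $I_P$ is the identity of the range of $P$. Put $D=\prod_iN_i(I)$, a
product of commuting normal operators. Maximality of $k$ gives
$N_i(I)D_0=N_{v_i}D_0$, so $DD_0=D_0^2\ne0$. Let $\cK'\ne0$ be the closure of
the range of $D$. Each $N_j(I)$ is a sum of nonempty products of operators
$N_v$ from block $j$. So maximality also gives
\begin{equation}\label{eq:max}
 \begin{aligned}
 N_vN_{v'}D&=0&&\text{for copies on orthogonal planes in one block},\\
 N_vD&=0&&\text{for copies in }W_0 .
 \end{aligned}
\end{equation}
The operators $z$, $\zeta$, $N_i(P)$, $x_i(P)$, and $x_P$ for $P\le W_0$, are
normal and commute with $D$. From now on we restrict them to $\cK'$.

If $PP'=0$, then $N_i(P)N_i(P')=0$ by \eqref{eq:max}, and so
$N_i(P+P')=N_i(P)+N_i(P')$. Hence the support projection $\phi_i(P)$ of
$N_i(P)$ is additive on orthogonal projections, and $\phi_i(I)=I$. By
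Gleason's theorem~\cite{Gleason}, every nonnegative orthogonally additive
function on the projections of $\R^4$ has the form $P\mapsto\tr(AP)$. Apply
this to the functions $\ang{\phi_i(P)\eta,\eta}$. It shows that $\phi_i$
extends linearly to the real symmetric matrices. By the spectral theorem the
extension preserves squares, and hence anticommutators.

Let $e_{pq}$, $1\le p,q\le4$, be the standard matrix units. For $p\ne q$ put
$\phi_i(e_{pq})=\phi_i(e_{pp})\phi_i(e_{pq}+e_{qp})\phi_i(e_{qq})$. The
anticommutator identities show that these are matrix units, with
$\phi_i(e_{pq})+\phi_i(e_{qp})=\phi_i(e_{pq}+e_{qp})$. Thus $\phi_i$ extends to
a unital $*$-homomorphism $M_4(\C)\to B(\cK')$. Operators that belong to
different blocks commute.

Call an operator $Y$ on $\cK'$ \emph{tame} if it commutes with $D$ and
$YD^j$, as an operator on $\cK$, is a polynomial for some $j\ge1$. Tame
operators form an algebra. It contains the restrictions above, and it
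contains $\phi_i(M_4)$ because $\phi_i(P)N_i(I)=N_i(P)$.

\medskip\emph{Step 3: recovering $t^2$.}
The unitary $x_i(P)$ commutes with $\phi_i(P')$ whenever $P'$ commutes with
$P$. Hence it commutes with $\phi_i(A)$ for every matrix $A$ that commutes
with $P$. For $P$ of rank one we can therefore write
$x_i(P)=\phi_i(P)\alpha_P+\phi_i(I-P)\beta_P$, with unitaries
$\alpha_P,\beta_P$ in the commutant of $\phi_i(M_4)$. Let $P'\perp P$ have
rank one. Since $x_i(P)x_i(P')=x_i(P+P')$ commutes with the matrices supported
on $P+P'$, we get $\alpha_P\beta_{P'}=\beta_P\alpha_{P'}$. That is,
$\beta_P^{-1}\alpha_P=\alpha_{P'}\beta_{P'}^{-1}$. Applying this to three
pairwise orthogonal lines shows that $\alpha_P$ and $\beta_P$ commute. Any two
lines have a common orthogonal line, so $\tau_i=\alpha_P\beta_P^{-1}$ does not
depend on $P$.

We extend $\phi_i$ to matrices of Laurent polynomials in $\tau_i$. Taking
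products, we obtain for every $P$ and every word $\mu$ of even length on
$\R^4$
\begin{equation}\label{eq:factor}
 x_i(P)=\phi_i(I-P+\tau_iP)\,\beta,\qquad
 \ang{I\otimes\mu}=\phi_i(\mu[\tau_i])\,\beta',
\end{equation}
where the unitaries $\beta,\beta'$ commute with $\phi_i(M_4)$ and $\tau_i$.
For a word on a subspace of $\R^4$ the same holds with $\mu[\tau]$ extended by
the identity. Conjugation by $x_i(e_{11})^{\pm1}$ multiplies $\phi_i(e_{12})$
by $\tau_i^{\pm1}$, so $\tau_i^{\pm1}$ is tame.

Let $\mu$ be $\lambda\lambda$ on the first two coordinates of $\R^4$. Then
$I\otimes\mu$ is a sum of two copies orthogonal to the range of
$I\otimes e_{33}$. By \eqref{eq:max}, $\ang{I\otimes\mu}$ is the identity on
the range of $\phi_i(e_{33})$. Hence $\beta'=I$ for this word, and likewise
for the last two coordinates.

Form $\Theta$ as in Step~1, with $I\otimes(\lambda\oplus\lambda)$ in every
block. Write $t^{-1}\lambda(t)=\Lambda(t^2)$. By \eqref{eq:factor},
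\begin{equation}\label{eq:u}
 \Theta=u\prod_i\phi_i\bigl(\Lambda(\tau_i)\oplus\Lambda(\tau_i)\bigr)
\end{equation}
for a tame unitary $u$ that commutes with $z$ and with all $\phi_i(M_4)$ and
$\tau_i$. By the previous paragraph and \eqref{eq:max},
$\Theta^2=\prod_i\tau_i\phi_i(\Lambda(\tau_i)^2\oplus\Lambda(\tau_i)^2)$.
Therefore $u^2=\tau_1\cdots\tau_k$. Let $\mathbb L$ be the group of vectors in
$\mathbb Z^k$ whose entries all have the same parity. We obtain a unitary
representation $\gamma$ of $\mathbb L$ that sends $\mathbf 1=(1,\ldots,1)$ to
$u$ and twice the $i$th unit vector to $\tau_i$.

\medskip\emph{Step 4: a model of degree one.}
Let $p(\tau)=\prod_{t\in T}(\tau-t^2)$. We choose polynomials
$q_1,\ldots,q_k$ in turn, keeping the product of the $q_i(\tau_i)$ nonzero.
If possible we take $q_i=p$, and then put $i$ into a set $J$. Otherwise
$p(\tau_i)$ annihilates the product so far. In that case we take a Lagrange
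interpolation polynomial, so that $\tau_i$ is a scalar on the range of the new
product. Put
\[
 \Xi=\prod_iq_i(\tau_i)\prod_i\phi_i(e_{12})\;D^j\ne0 .
\]
We claim that, for $j$ large, there is a constant $C$ such that
\begin{equation}\label{eq:growth}
 \gamma(n)\Xi\ \text{ is a polynomial with all exponents of $z$ at least }
 -\|n\|_\infty-C\qquad(n\in\mathbb L).
\end{equation}
Choose $j_0$ so that $\Xi_0=\prod_i\phi_i(e_{12})D^{j_0}$ is a polynomial. Let
$s$ equal $I$ on $W_0$ and $I\otimes\diag(\pm1,\pm1,1,1)$ on each block. By
\eqref{eq:factor}, conjugation by $\pi(s)$ multiplies $\phi_i(e_{12})$ by
$\tau_i$, $1$ or $\tau_i^{-1}$, and we can choose independently for each $i$.
For even $n$, therefore, $\gamma(n)\Xi_0$ is the conjugate of $\Xi_0$ by a
product of $\|n\|_\infty/2$ operators $\pi(s)$. This gives \eqref{eq:growth}
for $\Xi_0$ and even $n$. The claim follows because $\prod_iq_i(\tau_i)$ and
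$u\prod_iq_i(\tau_i)$ are tame.

Let $M\ne0$ be the closed span of the vectors
$w^hz^{\|n\|_\infty}\gamma(n)\Xi\xi$, where $h\ge0$, $n\in\mathbb L$, and
$\xi\in\cH$ is a constant function. Then $wM\subseteq M$, and
$\bigcap_hw^hM=0$ by \eqref{eq:growth}. For $\sigma\in\{\pm1\}^k$ put
$F_\sigma=z\gamma(\sigma)$. We have $F_\sigma M\subseteq M$, because
$\|n\|_\infty+1-\|n+\sigma\|_\infty$ is even and nonnegative. Also
$F_\sigma^*=w^{-1}F_{-\sigma}$.

By the Wold decomposition, the closure $\cL$ of $\bigcup_hw^{-h}M$ can be
identified with $L^2(S^1;\mathcal E)$, where $\mathcal E=M\ominus wM\ne0$ and
$w$ is the variable. The operator $F_\sigma$ commutes with $w$ and maps
$\mathcal E$ into $\mathcal E\oplus w\mathcal E$. So on $\cL$ it is
multiplication by a function of the form $A+Bw$. In particular
\begin{equation}\label{eq:sumzero}
 \sum_{w\in\Omega}w^{-2}F_\sigma(w)=0 .
\end{equation}
Each $\tau_i$ has the form $F_\sigma F_{\sigma'}^*$. Hence on $\cL$ it is a
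Laurent polynomial $\tau_i(w)$ with unitary values.

\medskip\emph{Step 5: the values on $\Omega$.}
A Laurent polynomial $Y(w)$ with $\|Y\eta\|\le C\|(w^3-1)\eta\|$ for all
$\eta\in\cL$ vanishes on $\Omega$. Note that $\cL$ lies in the range of
$\prod_i\phi_i(e_{11})$.

Let $\mu$ be a closed word of even length on the first two coordinates of
$\R^4$. By \eqref{eq:factor}, for $\eta\in\cL$,
\[
 \|\mu[\tau_i]_{21}\eta\|=\|\phi_i(e_{22})(\ang{I\otimes\mu}-I)\eta\|
 \le C\|(w^3-1)\eta\| .
\]
By Lemma~\ref{lem:words}, the spectrum of $\tau_i(w)$ lies in
$\{t^2:t\in T\}$ for $w\in\Omega$. Let $t_i(w)$ be its square root with
spectrum in $T$.

Next, $z^{-3}\Theta-I$ is divisible by $w^3-1$. Compressing \eqref{eq:u} by
$\prod_i\phi_i(e_{11})$ shows that
$w^{-2}F_{\mathbf 1}\prod_i\Lambda(\tau_i)_{11}-I$ vanishes on $\Omega$. Since
$\Lambda(t^2)=t^{-1}I$ for $t\in T$, we get
$w^{-2}F_\sigma(w)=\prod_it_i(w)^{\sigma_i}$ on $\Omega$, first for
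$\sigma=\mathbf 1$ and then for all $\sigma$. Average \eqref{eq:sumzero} over
$\sigma$. For $i\notin J$ the factor $\re t_i(w)$ is a nonzero scalar
independent of $w$, and we divide by it. This gives
\begin{equation}\label{eq:hoffman}
 \sum_{w\in\Omega}Y_w=0,\qquad Y_w=\prod_{i\in J}\re t_i(w).
\end{equation}

The operator $z^7\gamma(-7\cdot\mathbf 1)\prod_{i\in J}p(\tau_i)$ is a linear
combination of products of seven operators $F_\sigma$. On $\cL$ it is thus an
ordinary polynomial in $w$ of degree at most $7$, and it is divisible by
$(w^3-1)^{|J|}$. It is nonzero, because $\cL$ lies in the closure of the range
of each normal operator $p(\tau_i)$, $i\in J$. Hence $|J|\le2$.

So the spectra of the three self-adjoint operators $Y_w$ lie in
$\{\re t\cdot\re t':t,t'\in T\}$. Let $y\ne0$ be an eigenvalue of largest
absolute value among them. As $T$ is lopsided, $Y_w/y>-\frac12$ for all three
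$w$. Evaluating \eqref{eq:hoffman} at a unit eigenvector for $y$ gives
$0>1-\frac12-\frac12$, a contradiction.
\end{proof}

\section{The size of the gap}\label{sec:gap}

\subsection{A linear gap in the presence of a trace}

We combine the argument of \cite{Zeiss} with averaging over colors, in the
spirit of \cite{HW}. By \cite[Sections~2 and~3]{Zeiss}, there is a graph $F$
on $p=1024$ vertices, without closed walks of length $3$ or $5$, such that
$\cstar(F[K_t])\ge16t/5$ for all $t$. Here $F[K_t]$ has vertices $(v,j)$,
$j\in[t]$, and $(v,j)\sim(v',j')$ if $v\sim v'$, or if $v=v'$ and $j\ne j'$.

Let $c$ be large, $t=\lfloor c/3.1\rfloor$ and $G=F[K_t]$. Then
$\cstar(G)\ge1.03c$. Let $H$ be the graph on all maps $V(G)\to[c]$, with
$y\sim y'$ if $y(x)\ne y'(x')$ for all $x\sim x'$. It has no loops, and
evaluation shows that $\chi(G\times H)\le c$. The constant maps are anchors,
and every set containing the image of a map is a list for it.

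\begin{proposition}\label{prop:linear}
There is an absolute $\varepsilon>0$ with $\chi_{qc}(H)\ge(1+\varepsilon)c$
for all large $c$.
\end{proposition}
\begin{proof}
Take a $(c+s)$-coloring with $0\le s\le c/100$ and a tracial state $\tr$. Put
$\|Y\|_2=\tr(Y^*Y)^{1/2}$ and $\delta_v=\sum_a\tr(P_{v,a}B_a)$. The sum of
the $\delta_v$ over any clique is at most $s$.

\emph{Two estimates.} Let $L(h)=\{b,b'\}$. Put $Z_b=\sum_aQ_{b,a}P_{h,a}$,
$S=Z_b+Z_{b'}$ and $V=Z_b-Z_{b'}$. Then $Z_bZ_b^*=D_{h,b}$, so $\|S\|\le2$.
Also $I-S=\sum_aB_aP_{h,a}$ has $2$-norm $\sqrt{\delta_h}$. Hence
$\|S^*S-I\|_2\le3\sqrt{\delta_h}$. Next,
$S^*S+V^*V=2I-2\sum_aP_{h,a}B_aP_{h,a}$, and the last sum is a positive
contraction of trace $\delta_h$. Hence $\|V^*V-I\|_2\le5\sqrt{\delta_h}$. By
the trace property, $SS^*$ and $VV^*$ satisfy the same bounds. Their sum is
$2(D_{h,b}+D_{h,b'})$, so
\begin{equation}\label{eq:est1}
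 \|D_{h,b}+D_{h,b'}-I\|_2\le4\sqrt{\delta_h}.
\end{equation}
If $v\sim h$ and $L(v)\cap L(h)=\{b\}$, then \eqref{eq:edge} gives
$D_{v,b}D_{h,b}=-\sum_aQ_{b,a}P_{v,a}B_aP_{h,a}Q_{b,a}$. The summands are
orthogonal, so
\begin{equation}\label{eq:est2}
 \|D_{v,b}D_{h,b}\|_2\le\sqrt{\delta_h}.
\end{equation}

\emph{Zhu's maps.} Order $[c]$ uniformly at random, and split it into colors
$a_v$, $v\in V(F)$, two sets $E,O$ of $t$ colors, and a remainder $\Gamma$.
Let $f(v,j)=a_v$. For $i\in V(F)$ and $b\in\Gamma$, let $h_{i,b}(v,j)$ be $b$
if $\dist(i,v)\le1$ and $a_i$ otherwise. For $b\in O\cup\Gamma$, let
$z_{i,b}(v,j)$ be the $j$th color of $E$ if $\dist(i,v)\in\{0,2\}$, the $j$th
color of $O$ if $\dist(i,v)=1$, and $b$ otherwise. The vertices at distance
$1$ from $i$ are independent in $F$, and so are those at distance $0$ or $2$.
It follows, as in \cite{Zhu,Zeiss}, that $f\sim h_{i,b}\sim z_{i,b}$ for
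$b\in\Gamma$, and that for fixed $i$ the maps $z_{i,b}$ form a clique of order
$c-t-p$. We use the lists $\{a_v:v\in V(F)\}$, $\{a_i,b\}$ and
$E\cup O\cup\{b\}$. Maps with disjoint images are adjacent, so by symmetry
\[
 \mathbb E\,\delta_f\le s/\lfloor c/p\rfloor,\qquad
 \mathbb E\,\delta_{h_{i,b}}\le s/\lfloor c/2\rfloor .
\]

\emph{Counting.} Fix $i$ and put $\Phi=D_{f,a_i}$. For $b\in\Gamma$,
\eqref{eq:est1} and two uses of \eqref{eq:est2} give
$\|D_{z_{i,b},b}\Phi\|_2\le6\sqrt{\delta_{h_{i,b}}}$. Let
$R_a=B_a+\sum_{b\in E\cup O}Q_{b,a}$, so that $\sum_aR_a=(2t+s)I$. We have
$P_{z_{i,b},a}\Phi=P_{z_{i,b},a}R_a\Phi$ for $b\in O$. For $b\in\Gamma$ there
is the further term $P_{z_{i,b},a}Q_{b,a}\Phi$. The triangle inequality for
families indexed by $(a,b)$ gives
\[
 \sqrt{c-t-p}\,\|\Phi\|_2\le\sqrt{2t+s}\,\|\Phi\|_2
 +\Bigl(6\|\Phi\|_2\sum_{b\in\Gamma}\sqrt{\delta_{h_{i,b}}}\Bigr)^{1/2}.
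\]
For large $c$ we have $\sqrt{c-t-p}-\sqrt{2t+s}\ge\sqrt c/100$. Thus
$\tr\Phi\le\|\Phi\|_2\le6\cdot10^4c^{-1}\sum_b\sqrt{\delta_{h_{i,b}}}$.
Finally $\sum_i\tr D_{f,a_i}=1-\delta_f$. Taking expectations,
\[
 1\le s/\lfloor c/p\rfloor+6\cdot10^4p\sqrt{s/\lfloor c/2\rfloor},
\]
which bounds $s/c$ away from zero.
\end{proof}

\subsection{Colorings from the theta number}

We use the description of $\thbar$ by strict vector colorings~\cite{KMS}. If
$\alpha\ge2$ and $\thbar(X)\le\alpha$, then there are real unit vectors $x_v$
in $K=\C^{V(X)}$ with $\ang{x_u,x_v}=-1/(\alpha-1)$ for all $u\sim v$.

\begin{proposition}\label{prop:fock}
If $r\ge2$ is an integer and $\thbar(X)\le r$, then $\cstar(X)\le r+2$.
\end{proposition}
\begin{proof}
Let $k=r+2$. Put $\alpha_0=k$ and $\alpha_{n+1}=k-\alpha_n/(\alpha_n-1)$. By
induction $\alpha_n\ge r$. We construct Hilbert spaces $Z_n$ with subspaces
$Z_{n,a}$, $a\in[k]$, whose projections $\Pi_{n,a}$ sum to $\alpha_nI$. The
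inductive step is the reflection used in \cite{KRS} to study sums of
projections.

Start with $Z_0=Z_{0,a}=\C$. Given $Z_n$, embed it isometrically in the
external direct sum $\bigoplus_aZ_{n,a}$ by
$\xi\mapsto\alpha_n^{-1/2}(\Pi_{n,a}\xi)_a$. Let $Z_{n+1}$ be its orthogonal
complement. The inclusion of the $a$th summand in $Z_n\oplus Z_{n+1}$ has the
form $\xi\mapsto\kappa_n\xi\oplus\kappa_n'J_{n,a}\xi$. Here
$\kappa_n^2=1/\alpha_n$, $\kappa_n'^2=1-1/\alpha_n$, and $J_{n,a}$ is an
isometry. The summands fill the whole space, so
$\kappa_n'^2\sum_aJ_{n,a}J_{n,a}^*=I$. Hence
$\Pi_{n+1,a}=I-J_{n,a}J_{n,a}^*$ has the required sum.

Choose vectors $x_{v,n}\in K$ as above for $\alpha=\alpha_n$, and let
$\cH=\bigoplus_{n\ge0}K^{\otimes n}\otimes Z_n$. Define isometries
$S_{v,n,a}\colon K^{\otimes n}\otimes Z_{n,a}\to\cH$ by
\[
 \eta\otimes\xi\mapsto\kappa_n\,\eta\otimes\xi
 +\kappa_n'\,\eta\otimes x_{v,n}\otimes J_{n,a}\xi .
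\]
Let $A_{v,0}=\C$, and let $A_{v,n+1}$ be the orthogonal complement of
$A_{v,n}\otimes x_{v,n}$ in $K^{\otimes(n+1)}$. Then
\[
 \cH=\bigoplus_n\bigl(A_{v,n}\otimes Z_n\ \oplus\
 A_{v,n}\otimes x_{v,n}\otimes Z_{n+1}\bigr)
 =\bigoplus_n\bigoplus_aS_{v,n,a}(A_{v,n}\otimes Z_{n,a}).
\]
Let $P_{v,a}$ project onto the sum of the terms with index $a$. Then
$\sum_aP_{v,a}=I$. Let $u\sim v$. We have
$S_{u,n,a}^*S_{v,n,a}=(\kappa_n^2+\kappa_n'^2\ang{x_{u,n},x_{v,n}})I=0$. For
$n'\ne n$ we have $S_{u,n',a}^*S_{v,n,a}=0$ as well: for consecutive indices
because the range of $J_{n,a}$ is orthogonal to $Z_{n+1,a}$, and otherwise
trivially. Thus $P_{u,a}P_{v,a}=0$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c\ge4$. For every prime $p\equiv1\pmod4$ there are $(p+1)$-regular graphs
of arbitrarily large girth whose least eigenvalue is at least
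$-2\sqrt p$~\cite{LPS}. By Hoffman's bound for $\thbar$ (see
\cite[Section~2]{Zeiss}), they satisfy $\thbar\ge1+(p+1)/(2\sqrt p)$. Choose
such a graph $G$ with girth at least $11$ and $\thbar(G)>c$, and take $H$ from
Proposition~\ref{prop:four}. By \eqref{eq:theta}, $\cstar(G)>c$ and
$\cq(G\times H)\ge\min\{\thbar(G),\thbar(H)\}\ge c$.

Let $c=3$. If all finite subgraphs of a graph have $3$-colorings in nonzero
unital $C^*$-algebras, then an ultraproduct of these algebras colors the whole
graph. So Proposition~\ref{prop:three} gives finite subgraphs
$G\subseteq X_d(T_1)$ and $H\subseteq X_{d'}(T_2)$ with
$\cstar(G),\cstar(H)\ge4$. Proposition~\ref{prop:product} gives
$\cq(G\times H)\le3$.

In a $2$-coloring, $P_{u,0}=I-P_{v,0}$ on every edge. So $\cstar(X)\le2$ holds
exactly when $X$ is bipartite. A product is bipartite, or edgeless, only if
one of its factors is. This shows that $\cq(G\times H)=3$ above, and that the
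implication \eqref{eq:conj} holds for $c\le2$ for all the stated parameters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Part (a) follows from Proposition~\ref{prop:linear} and the bound
$\cstar(G)\ge1.03c$ preceding it. The first claim of (b) is
Proposition~\ref{prop:fock}; it is trivial for edgeless graphs. For the
second, \eqref{eq:theta} shows that one factor has theta number $\thbar$ at
most the integer $\cstar(G\times H)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:main} settles for which $c$ the conjecture fails.
Theorem~\ref{thm:gap} does not fully settle by how much.

\begin{question}
Can $\cq(G\times H)$ stay bounded while $\cq(G)$ and $\cq(H)$ tend to
infinity?
\end{question}

By Theorem~\ref{thm:gap}(b), a positive answer needs a lower bound that uses
more than positivity in a $C^*$-algebra, for example a trace.

\begin{question}
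Is the largest value of $\min\{\cstar(G),\cstar(H)\}-\cstar(G\times H)$ equal
to $1$ or to $2$?
\end{question}

\end{document}
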